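\documentclass[10pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{questions}[theorem]{Questions}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\vp}{\varphi}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}

\title{The shape of optimal pinwheel partitions for the Yamabe equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Clapp, Faya and Saldaña proved that, for $N\geq4$, the Yamabe equation in $\R^N$ has an optimal pinwheel partition into $\ell$ linearly isometric sets. We determine this partition for every $\ell\geq2$. It is unique up to a rotation and sets of zero capacity, and its elements are sectors bounded by explicit quadratic cones. With a conformal group action, existence and uniqueness also hold for $N=3$.

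For the associated competitive system we find the exact rate at which the least energy and the interaction converge as the coupling parameter tends to $-\infty$, together with the leading coefficient. For two components, the optimal interface is already exact at finite coupling.

We also answer the two open questions posed by these authors. In particular, for even $\ell$, the least energy equivariant sign-changing solutions have exactly $\ell$ nodal domains, and these form the optimal partition.
\end{abstract}

\section{Introduction}

A positive solution of the Yamabe equation on a closed manifold defines a conformal metric of constant scalar curvature. A sign-changing solution does so only on its nodal domains \cite{ah}. This suggests dividing the manifold into $\ell$ open sets so that the sum of the least energies of the corresponding Dirichlet problems is as small as possible. Such optimal partitions exist under suitable geometric assumptions \cite{cpt}. For the problem
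\begin{equation}\label{eq:yamabe}
-\Delta u=|u|^{2p-2}u,\qquad u\in D^{1,2}(\R^N),\qquad p:=\tfrac{N}{N-2},
\end{equation}
which is equivalent to the Yamabe equation on the round sphere, they do not exist, but symmetries can restore existence \cite{css}. Clapp, Faya and Saldaña \cite{cfs} found symmetries for which there is an optimal partition into linearly isometric sets. Their proof is by compactness and does not reveal what these sets are. Our first aim is to identify them.

Fix $\ell\geq2$ and set $\alpha:=2\pi/\ell$. For $N\geq4$, write $x=(z,y)\in\C^2\times\R^{N-4}$. The group $G=\Sp^1$ acts by $gx:=(gz_1,\overline gz_2,y)$. With $\tau z:=(-\overline z_2,\overline z_1)$, we define
\[
R_tx:=\big((\cos\tfrac t2)z+(\sin\tfrac t2)\tau z,\,y\big),\qquad Q(x):=|z_1|^2-|z_2|^2+2\ii\operatorname{Re}(z_1z_2).
\]
We also treat $N=3$, which is not covered in \cite{cfs}. In this case we write $x=(z,y)\in\C\times\R$, identify $\R^3\cup\{\infty\}$ with $\Sp^3\subset\C^2$ through
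\begin{equation}\label{eq:s3}
x\mapsto (1+|x|^2)^{-1}\big(2z,\ 2y+\ii(|x|^2-1)\big),
\end{equation}
and let $G=\Sp^1$ act on $\Sp^3$ by scalar multiplication. The action on $\R^3\cup\{\infty\}$ is conformal rather than linear, and $u$ is called $G$-invariant if $(1+|x|^2)^{1/2}u$ is constant on its orbits. We put
\[
R_tx:=(e^{\ii t}z,y),\qquad Q(x):=z\big(2y+\ii(1-|x|^2)\big).
\]
In every dimension $R_t\in O(N)$ and $Q\circ R_t=e^{\ii t}Q$. Set $\vr:=R_\alpha$. For $N\geq4$, these $G$ and $\vr$ are the symmetries of \cite{cfs}.

For a $G$-invariant open set $\Theta$, let
\[
\fc_\Theta:=\inf\Big\{\frac1N\int|\nabla u|^2:\ u\in D^{1,2}_0(\Theta)\smallsetminus\{0\}\text{ is $G$-invariant},\ \int|\nabla u|^2=\int|u|^{2p}\Big\}.
\]
An \textbf{optimal $\ell$-pinwheel partition} is a minimizer of $\sum_j\fc_{\Theta_j}$ among the tuples $(\Theta_1,\dots,\Theta_\ell)$ such that
\begin{itemize}
\item[$(P_1)$] the $\Theta_j$ are nonempty, open, $G$-invariant and pairwise disjoint, and their union is dense;
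\item[$(P_2)$] each $\fc_{\Theta_j}$ is attained;
\item[$(P_3)$] $\vr(\Theta_{j+1})=\Theta_j$, with indices modulo $\ell$.
\end{itemize}
Consider the sectors
\[
\Omega_j:=\big\{x\in\R^N:\ Q(x)\neq0,\ \big|\arg\big(e^{\ii(j-1)\alpha}Q(x)\big)\big|<\tfrac\alpha2\big\},\qquad j=1,\dots,\ell.
\]
Write $\Omega:=\Omega_1$, and let $\cK$ be the set of nonnegative minimizers for $\fc_\Omega$, extended by zero.

\begin{theorem}\label{thm:shape}
Let $N\geq3$ and $\ell\geq2$.
\begin{itemize}
\item[$(i)$] $(\Omega_1,\dots,\Omega_\ell)$ is an optimal $\ell$-pinwheel partition. In particular, $\cK\neq\emptyset$.
\item[$(ii)$] For any optimal $\ell$-pinwheel partition $(\Theta_1,\dots,\Theta_\ell)$ there is $t\in\R$ such that, for every $j$, $R_t\Theta_j\subset\Omega_j$ and $\Omega_j\smallsetminus R_t\Theta_j$ has zero capacity.
\item[$(iii)$] Let $w\in\cK$. If $Q(x)\in(0,\infty)$, the function $t\mapsto w(R_tx)$ is even and has negative derivative in $(0,\frac\alpha2)$. If $N\geq4$, then, after a translation in $y$ and a dilation, $w$ is radial in $y$ and equal to its Kelvin transform.
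\end{itemize}
\end{theorem}

Thus, for $N\geq4$ and $\ell=2$, the free boundary is $\{|z_1|=|z_2|\}$, the product of $\R^{N-4}$ and the cone over the Clifford torus. For $\ell\geq3$ it consists of $\ell$ halves of such cones, which meet along the two subspaces $\{z_1=\pm\ii\overline z_2\}$. So the bound $N-2$ for the dimension of the singular set in \cite[Theorem 1.2$(iii)$]{cfs} is attained.

Following \cite{ctv}, the partition in \cite{cfs} is obtained from the system
\begin{equation}\label{eq:system}
-\Delta u_i=|u_i|^{2p-2}u_i+\beta\sum_{j\neq i}|u_j|^p|u_i|^{p-2}u_i,\qquad u_i\in D^{1,2}(\R^N),\quad i=1,\dots,\ell,
\end{equation}
with $\beta<0$. A \textbf{pinwheel solution} is a nontrivial solution with $G$-invariant components such that $u_{j+1}=u_j\circ\vr$. Let $c_\beta$ be the least energy of these solutions. For $N\geq4$, Theorems 1.1 and 1.2 in \cite{cfs} show that $c_\beta$ is attained and that, as $\beta\to-\infty$, a rescaled subsequence of least energy solutions segregates into some optimal partition, while the interaction tends to zero. We give a sharp quantitative version. Define
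\begin{equation}\label{eq:kappa}
\cE(\zeta):=\frac12\int_\R(\zeta')^2-\zeta(0)+\frac1p\int_0^\infty|s+\zeta(s)|^p|\zeta(-s)|^p\,ds,\qquad \kappa:=-\inf_{\zeta\in C_c^\infty(\R)}\cE(\zeta),
\end{equation}
and
\[
\cB(w):=\int_{\partial\Omega}|\nabla w|^{\frac{2(N-1)}N}\,d\mathcal H^{N-1},\qquad \cB_*:=\sup_{w\in\cK}\cB(w),
\]
where the gradient is taken from inside $\Omega$. The number $\kappa$ depends only on $N$.

\begin{theorem}\label{thm:rate}
Let $N\geq3$ and $\ell\geq2$. Then $\kappa,\cB_*\in(0,\infty)$, and for each $\beta<0$ there is a least energy pinwheel solution $(u_{1,\beta},\dots,u_{\ell,\beta})$ with nonnegative components. Any choice of such solutions has the following properties.
\begin{itemize}
\item[$(i)$] As $\beta\to-\infty$,
\[
c_\beta=\ell\fc_\Omega-\big(\ell\kappa\cB_*+o(1)\big)|\beta|^{-\frac{N-2}{2N}},\qquad
|\beta|\sum_{i\neq j}\int_{\R^N}u_{i,\beta}^pu_{j,\beta}^p=\big(\ell\kappa\cB_*+o(1)\big)|\beta|^{-\frac{N-2}{2N}}.
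\]
\item[$(ii)$] Every sequence $\beta_k\to-\infty$ has a subsequence such that, up to a rotation $R_t$ and, if $N\geq4$, dilations and translations in $y$, \ $u_{j,\beta_k}\to w\circ\vr^{j-1}$ strongly in $D^{1,2}(\R^N)$. Here $w\in\cK$ and $\cB(w)=\cB_*$. The positivity set of the $j$-th limit is $\Omega_j$.
\end{itemize}
\end{theorem}

For two components, the optimal partition appears without passing to the limit.

\begin{theorem}\label{thm:two}
Let $N\geq3$, $\ell=2$ and $\beta<0$, and let $(u_1,u_2)$ be a nonnegative least energy pinwheel solution. Then either $u_1\equiv u_2$, which requires $\beta>-1$, or, after a rotation $R_t$,
\[
\{u_1>u_2\}=\Omega_1\qquad\text{and}\qquad\{u_2>u_1\}=\Omega_2.
\]
\end{theorem}

Two problems are left open in \cite[Questions 1.4]{cfs}. The first is whether the alternating sum of the limit components solves \eqref{eq:yamabe}, which was known for $\ell=2$. The second concerns the nontrivial solutions of \eqref{eq:yamabe} that have least energy subject to
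\begin{equation}\label{eq:equivariant}
v\text{ is $G$-invariant}\qquad\text{and}\qquad v\circ\vr=-v,
\end{equation}
and which go back to Clapp \cite{c}. It asks whether they have exactly $\ell$ nodal domains, and whether these form a pinwheel partition. The answers depend only on the parity of $\ell$.

\begin{theorem}\label{thm:nodal}
Let $N\geq3$. For $w\in\cK$ set $\widehat w:=\sum_{j=0}^{\ell-1}(-1)^jw\circ\vr^j$.
\begin{itemize}
\item[$(i)$] If $\ell$ is even, the least energy solutions of \eqref{eq:yamabe} subject to \eqref{eq:equivariant} are precisely the functions $\widehat w\circ R_t$ with $w\in\cK$ and $t\in\R$. Each has exactly $\ell$ nodal domains, and these form an optimal $\ell$-pinwheel partition. Solutions corresponding to different even values of $\ell$ are not conformally equivalent.
\item[$(ii)$] If $\ell$ is odd, $\widehat w$ does not solve \eqref{eq:yamabe}, and only $v=0$ satisfies \eqref{eq:equivariant}.
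\end{itemize}
\end{theorem}

By $(ii)$, Theorem 1.3 in \cite{cfs} has to be read with $\ell$ even.

Pinwheel partitions were introduced for Schrödinger equations in \cite{cp}; see also \cite{cssv}. These works concern existence and regularity. The shape of optimal Yamabe partitions was described in \cite{css} for actions with a one-dimensional orbit space, whereas here the orbit space has dimension $N-1$. For spectral three-partitions, equal sectors were shown to be optimal on $\Sp^2$ in \cite{hht} and on the disc in \cite{su}, by other methods.

The proof of Theorem \ref{thm:shape} rests on the fact that $\vr$ belongs to a circle of symmetries, and that the sum of the segregated components must vanish somewhere on almost every orbit of this circle. This allows us to use circular symmetrization \cite{ba}. The equality case is in the spirit of \cite{bz,cf}, and we prove directly the version we need. The radial symmetry follows from the reflection method of Lopes \cite{lo}. Symmetry results related to Theorem \ref{thm:two} were obtained for other two-component systems in \cite{tw}.

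For cubic systems, the interface layer of width $|\beta|^{-1/4}$ was studied in \cite{blwz,sz}, and an energy expansion in one space dimension was proved in \cite{as}. The functional $\cE$ describes this layer. In our setting the interface is singular, and the limit profile is not known to be nondegenerate. We avoid both difficulties by rearranging the two largest components in opposite directions and comparing the result with the solution of a linear problem in $\Omega$.

\begin{questions}
We do not settle the following.
\begin{enumerate}
\item[$(1)$] Is the profile $w\in\cK$ unique, up to dilations and translations in $y$ when $N\geq4$?
\item[$(2)$] Does Theorem \ref{thm:two} have an analogue for $\ell\geq3$?
\end{enumerate}
\end{questions}

Section \ref{sec:setting} sets up the problem on the sphere. Theorem \ref{thm:shape} is proved in Section \ref{sec:shape}, Theorems \ref{thm:rate} and \ref{thm:two} in Section \ref{sec:system}, and Theorem \ref{thm:nodal} in Section \ref{sec:nodal}.

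\section{The variational setting}\label{sec:setting}

\subsection{Coordinates adapted to the symmetries}

If $N\geq4$, set $a:=(z_1+\ii\overline z_2)/\sqrt2$ and $b:=(z_1-\ii\overline z_2)/\sqrt2$. In these orthogonal coordinates,
\[
g(a,b)=(ga,gb),\qquad R_t(a,b)=(e^{\ii t/2}a,e^{-\ii t/2}b),\qquad Q=2a\overline b.
\]
We pass by stereographic projection to
\[
\Sp^N=\{(a,b,y')\in\C^2\times\R^{N-3}:|a|^2+|b|^2+|y'|^2=1\}.
\]
For $N=3$ we use \eqref{eq:s3}. In both cases $G$ acts by $(ga,gb,y')$, and $\theta:=\arg(a\overline b)$ corresponds to $\arg Q$. Dividing functions by $(2/(1+|x|^2))^{(N-2)/2}$ replaces $-\Delta$ by $L:=-\Delta_{\Sp^N}+\frac{N(N-2)}4$ in our equations. It preserves the energies, the interaction integrals and $\cB$. \emph{From now on we work on $\Sp^N$.}

Let $H$ be the space of $G$-invariant functions in $H^1(\Sp^N)$, with the inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$ given by $L$. A subscript $\Omega$ restricts the integration to $\Omega$, and $|\cdot|_q$ is the $L^q$-norm. Put
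\[
Y:=\{ab=0\},\qquad M:=\{(r_1,r_2,y')\in\Sp^{N-2}:r_1,r_2>0\}.
\]
The manifold $M$ is connected. Outside $Y$, a $G$-invariant function is a function of $\xi:=(|a|,|b|,y')\in M$ and $\theta\in\R/2\pi\mathbb Z$. The isometry $R_t$ acts by $\theta\mapsto\theta+t$, and $\Omega=\{|\theta|<\frac\alpha2\}$ is connected. With
\[
d\mu:=2\pi r_1r_2\,d\xi,\qquad h:=(r_1^{-2}+r_2^{-2})^{-1/2},
\]
polar coordinates in $a$ and $b$ give
\begin{equation}\label{eq:coordinates}
\int_{\Sp^N}u=\int_M\int_0^{2\pi}u\,d\theta\,d\mu,\qquad|\nabla u|^2=|\nabla_\xi u|^2+h^{-2}u_\theta^2.
\end{equation}
If $u\in H$, then $u(\xi,\cdot)\in H^1(\R/2\pi\mathbb Z)$ for a.e. $\xi$, and we use its continuous representative.

We call the smooth hypersurfaces $\{\theta=\pm\frac\alpha2\}$ the \emph{walls} of $\Omega$. On each of them the normal derivative of an invariant function is $\pm h^{-1}\partial_\theta$, and the area element is $dA:=h^{-1}d\mu$. Since $h^{-1}\leq r_1^{-1}+r_2^{-1}$,
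\begin{equation}\label{eq:integrable}
\int_Mh^{-\gamma}\,dA<\infty\qquad\text{for }0\leq\gamma<1.
\end{equation}
The set $Y$ is a union of two spheres of codimension two. So logarithmic cut-offs give $\eta_n\in C_c^\infty(M)$ with $0\leq\eta_n\leq1$ and $\eta_n\to1$ in $H$ and pointwise. Truncating and multiplying by $\eta_n$, we obtain two facts. A locally $H^1$ function of $(\xi,\theta)$ with finite norm belongs to $H$. If $u\in H$ vanishes a.e. on the walls, then $u1_\Omega\in H^1_0(\Omega)$.

\subsection{The energy levels}

A pinwheel solution is determined by its first component, with which we identify it. For $u\in H$ set
\[
I(u):=\sum_{j=1}^{\ell-1}\int_{\Sp^N}|u|^p|u\circ\vr^j|^p,\qquad D_\beta(u):=|u|_{2p}^{2p}+\beta I(u),\qquad J_\beta(u):=\frac12\|u\|^2-\frac1{2p}D_\beta(u).
\]
The energy of $(u,u\circ\vr,\dots,u\circ\vr^{\ell-1})$ is $\ell J_\beta(u)$. As in \cite{cfs}, $c_\beta$ is the infimum of $\ell J_\beta$ on the Nehari manifold $\{u\neq0:\|u\|^2=D_\beta(u)\}$. By symmetric criticality the minimizers solve the system; they are the least energy pinwheel solutions. If $D_\beta(u)>0$, then
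\begin{equation}\label{eq:ray}
\frac{c_\beta}\ell\leq\max_{t>0}J_\beta(tu)=\frac1N\|u\|^ND_\beta(u)^{-\frac{N-2}2},
\end{equation}
and on the Nehari manifold the maximum is reached at $t=1$. Let
\[
\cW:=\{u\in H\smallsetminus\{0\}:u\geq0,\ I(u)=0,\ \|u\|^2=|u|_{2p}^{2p}\},\qquad m:=\inf_{u\in\cW}\tfrac1N\|u\|^2.
\]
Then $c_\beta\leq\ell m$.

\begin{proposition}\label{prop:compact}
For every $\beta<0$ there is a nonnegative least energy pinwheel solution. Let $u_k$ be such a solution for $\beta_k\to-\infty$. After passing to a subsequence and, if $N\geq4$, applying dilations and translations in $y$, $(u_k)$ converges strongly in $H$ to some $u\in\cW$ with $\|u\|^2=Nm$.
\end{proposition}

\begin{proof}
For $N\geq4$, Theorems 1.1 and 1.2$(i)$ in \cite{cfs} give existence, and strong convergence of a rescaled subsequence to some $u\neq0$, with $I(u)=0$ and $\beta_kI(u_k)\to0$. Hence $u\in\cW$ and $\|u\|^2=\lim Nc_{\beta_k}/\ell\leq Nm$.

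For $N=3$, the Hopf map identifies $H$ with $H^1(\Sp^2)$, so $H$ embeds compactly in $L^6$. On the Nehari manifold $\|u\|^2\leq|u|_6^6$, so both quantities are bounded away from zero, uniformly in $\beta$. A weak limit $u$ of a nonnegative minimizing sequence satisfies $\|u\|^2\leq D_\beta(u)=Nc_\beta/\ell$. By \eqref{eq:ray} equality holds, and $u$ is a minimizer.

A weak limit $u$ of $(u_k)$ satisfies $u\neq0$, $\|u\|^2\leq|u|_6^6$ and $I(u)=0$, the last because $I(u_k)\leq|u_k|_6^6/|\beta_k|$. So $tu\in\cW$ for some $t\in(0,1]$, and
\[
Nm\leq t^2\|u\|^2\leq\|u\|^2\leq\liminf\|u_k\|^2\leq\limsup\|u_k\|^2\leq Nm.
\]
Thus $t=1$ and the convergence is strong.
\end{proof}

The solutions $u_k$ satisfy $Lu_k\leq u_k^{2p-1}$. When they converge strongly, the Brezis--Kato argument \cite{bk} bounds them uniformly in $L^\infty(\Sp^N)$. Likewise, each $w\in\cK$ is a bounded solution of $Lw=w^{2p-1}$ in $\Omega$. It is positive and real analytic in $\Omega$, it is $C^2$ up to the walls, and its normal derivative on the walls is nonzero by Hopf's lemma. Finally,
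\[
\fc_\Omega=\tfrac1NS_\Omega^{N/2},\qquad\text{where }S_\Omega:=\inf\big\{\|u\|^2/|u|_{2p}^2:0\neq u\in H\cap H^1_0(\Omega)\big\}.
\]

\section{The shape of the optimal partition}\label{sec:shape}

Let $T\in\{\alpha,2\pi\}$, and let $v\in H$ be nonnegative and $T$-periodic in $\theta$. We denote by $v^*(\xi,\cdot)$ the even $T$-periodic function that is nonincreasing on $[0,\frac T2]$ and equimeasurable with $v(\xi,\cdot)$.

We use the following classical properties of rearrangement on a circle \cite{ba}. It is a contraction in $L^q$ for $1\leq q\leq\infty$, and it increases neither the Lipschitz constant nor the Dirichlet integral. The integral of a product of two nonnegative functions with given distributions is smallest when they are oppositely ordered.

\begin{lemma}\label{lem:rearrangement}
\begin{itemize}
\item[$(i)$] $v^*\in H$ and $\|v^*\|\leq\|v\|$.
\item[$(ii)$] Assume that $\|v^*\|=\|v\|$ and that $v^*$ is continuous on $M\times\R$. Assume also that for each $\xi$ there is $d\in(0,\frac T2]$ such that $v^*(\xi,\cdot)$ is $C^1$ with negative derivative on $(0,d)$ and constant on $[d,\frac T2]$. Then $v=v^*\circ R_t$ for some $t\in\R$.
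\end{itemize}
\end{lemma}

\begin{proof}
$(i)$: We show that
\begin{equation}\label{eq:ps}
\int_0^T(v^*_\theta)^2d\theta\leq\int_0^Tv_\theta^2\,d\theta\quad\text{for a.e. }\xi,\qquad\int_{\Sp^N}|\nabla_\xi v^*|^2\leq\int_{\Sp^N}|\nabla_\xi v|^2.
\end{equation}
The first inequality is one-dimensional. If $v$ is smooth, then $v^*$ is locally Lipschitz in $(\xi,\theta)$ and
\[
\int_0^T|v^*(\xi,\theta)-v^*(\xi',\theta)|^2d\theta\leq\int_0^T|v(\xi,\theta)-v(\xi',\theta)|^2d\theta.
\]
Taking difference quotients in orthonormal directions gives the second inequality. In general, the heat semigroup provides smooth nonnegative $T$-periodic $v_n\to v$ in $H$. Then $(v_n^*)$ is bounded in $H$ and converges to $v^*$ in $L^2$, and we conclude by weak lower semicontinuity.

$(ii)$: Both inequalities in \eqref{eq:ps} are now equalities. We first show that almost every slice of $v$ is a translate of the corresponding slice of $v^*$.

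Fix $\xi$ such that $f:=v(\xi,\cdot)$ and $F:=v^*(\xi,\cdot)$ have the same finite Dirichlet integral on $\R/T\mathbb Z$. Let $F^{-1}$ be the inverse of $F|_{[0,d]}$, and set $\gamma:=|F'|\circ F^{-1}$. By the coarea formula, for a.e. $s\in(\min f,\max f)$ the set $\{f=s\}$ has a finite number $n\geq2$ of points, $f'$ exists and is nonzero at each of them, and
\[
\sum_{f=s}\frac1{|f'|}\leq-\frac d{ds}|\{f>s\}|=\frac2{\gamma(s)}.
\]
The Cauchy--Schwarz inequality gives $\sum_{f=s}|f'|\geq\frac{n^2}2\gamma(s)\geq2\gamma(s)$. The integrals in $s$ of the two ends are $\int(f')^2$ and $\int(F')^2$. Hence, for a.e. $s$, we have $n=2$ and $|f'|=\gamma(s)$ at both points. Since $f'=0$ a.e. on the preimage of a null set, $|f'|\leq\gamma(f)$ a.e. in $\{\min f<f<\max f\}$.

The continuous function $F^{-1}\circ f$ is therefore locally $1$-Lipschitz where its value lies in $(0,d)$, and so it is $1$-Lipschitz everywhere. It vanishes at a maximum point $\theta_0=\theta_0(\xi)$ of $f$. Thus $f\geq F(\cdot-\theta_0)$, and equimeasurability forces $f=F(\cdot-\theta_0)$.

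It remains to see that $\theta_0$ is constant modulo $T$. Let $f_n(\xi)$ and $F_n(\xi)$ be the Fourier coefficients of $v(\xi,\cdot)$ and $v^*(\xi,\cdot)$. They belong to $H^1_{\rm loc}(M)$, $F_n$ is real, and $|f_n|=|F_n|$. Therefore $|\nabla f_n|\geq|\nabla|f_n||=|\nabla F_n|$ a.e. By Parseval's identity and the second equality in \eqref{eq:ps}, equality holds a.e. for every $n$. The function $F_1$ is continuous, and it is positive because $v^*(\xi,\cdot)$ is nonincreasing and nonconstant on $[0,\frac T2]$. So $\omega:=f_1/F_1=e^{-2\pi\ii\theta_0/T}$ lies in $H^1_{\rm loc}(M)$, and
\[
|\nabla f_1|^2=|\nabla F_1|^2+F_1^2|\nabla\omega|^2.
\]
It follows that $\nabla\omega=0$. As $M$ is connected, $\omega$ is constant.
\end{proof}

For $w\in\cK$ write $\widetilde w:=\sum_{j=0}^{\ell-1}w\circ\vr^j$.

\begin{proposition}\label{prop:sobolev}
Let $v\in H\smallsetminus\{0\}$ be nonnegative and $\alpha$-periodic, and assume that $v(\xi,\cdot)$ has a zero for a.e. $\xi$. Then
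\[
\|v\|^2\geq\ell^{2/N}S_\Omega|v|_{2p}^2,
\]
with equality if and only if $v$ is a multiple of $\widetilde w\circ R_t$ for some $w\in\cK$ and $t\in\R$. Moreover, every $w\in\cK$ is even in $\theta$ and satisfies $w_\theta<0$ for $0<\theta<\frac\alpha2$.
\end{proposition}

\begin{proof}
Take $T=\alpha$. Then $v^*$ vanishes on the walls, so $w:=v^*1_\Omega\in H^1_0(\Omega)$ and
\[
\|v\|^2\geq\|v^*\|^2=\ell\|w\|^2\geq\ell S_\Omega|w|_{2p}^2=\ell^{2/N}S_\Omega|v|_{2p}^2.
\]
Suppose that equality holds. After multiplying $v$ by a constant we have $w\in\cK$. In the connected set $\{0<\theta<\frac\alpha2\}$, the function $q:=-w_\theta$ is nonnegative and nontrivial, and it solves $Lq=(2p-1)w^{2p-2}q$. So it is positive. Lemma \ref{lem:rearrangement}$(ii)$ gives $v=v^*\circ R_t=\widetilde w\circ R_t$. The converse is immediate.

Now take any $w\in\cK$ and apply this argument to $v=\widetilde w$. Comparing zero sets in $v=v^*\circ R_t$ gives $t\in\alpha\mathbb Z$. Hence $v=v^*$, and the last assertion follows.
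\end{proof}

\begin{proposition}\label{prop:minimizers}
We have $m=\fc_\Omega$ and $\cK\neq\emptyset$. The minimizers for $m$ are the functions $w\circ R_t$ with $w\in\cK$ and $t\in\R$.
\end{proposition}

\begin{proof}
If $u$ is admissible for $\fc_\Omega$, then $|u|\in\cW$. So $m\leq\fc_\Omega$.

Conversely, let $u\in\cW$ and $v:=\sum_{j=0}^{\ell-1}u\circ\vr^j$. For a.e. $\xi$, the $\ell$ sets $\{\theta:u(\xi,\theta+j\alpha)>0\}$ are open and pairwise disjoint, and they are all empty or all nonempty. They cannot cover the circle, so $v(\xi,\cdot)$ has a zero. Since $\|v\|^2=|v|_{2p}^{2p}=\ell\|u\|^2$, Proposition \ref{prop:sobolev} gives $\|u\|^2\geq S_\Omega^{N/2}$. Hence $m=\fc_\Omega$.

A minimizer exists by Proposition \ref{prop:compact}. For any minimizer $u$, the equality case gives $v=\widetilde w$ with $w\in\cK$, after a rotation. In each connected set $\Omega_j$, the function $u/v\in H^1_{\rm loc}(\Omega_j)$ takes only the values $0$ and $1$, so it is constant. As $u\neq0$ and $I(u)=0$, it equals $1$ in exactly one sector. Thus $u=w\circ\vr^j$ for some $j$.
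\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shape}]
$(i)$: The sectors satisfy $(P_1)$ and $(P_3)$ by definition, and $(P_2)$ by Proposition \ref{prop:minimizers}. If $(\Theta_j)$ satisfies $(P_1)$--$(P_3)$ and $u$ attains $\fc_{\Theta_1}$, then $|u|\in\cW$. Therefore $\sum_j\fc_{\Theta_j}=\ell\fc_{\Theta_1}\geq\ell m=\sum_j\fc_{\Omega_j}$.

$(ii)$: If $(\Theta_j)$ is optimal, this function $|u|$ is a minimizer for $m$. After rotating the partition, $|u|=w\in\cK$. The quasi-continuous representative of a function in $H^1_0(\Theta_1)$ vanishes quasi-everywhere outside $\Theta_1$, while $w$ is continuous and positive in $\Omega_1$. So $\Omega_1\smallsetminus\Theta_1$ has zero capacity, and by $(P_3)$ so does each $\Omega_i\smallsetminus\Theta_i$. For $i\neq j$, the open set $\Theta_j\cap\Omega_i$ is contained in $\Omega_i\smallsetminus\Theta_i$, hence it is empty. Thus $\Theta_j\subset\Sp^N\smallsetminus\bigcup_{i\neq j}\overline\Omega_i=\Omega_j$.

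$(iii)$: The first assertion is in Proposition \ref{prop:sobolev}. Let $N\geq4$, and suppose that a hyperplane $\{e\cdot y'=0\}$ bisects $\int w^{2p}$. The even extensions $w_1,w_2$ of the two halves of $w$ belong to $H\cap H^1_0(\Omega)$, have the same $L^{2p}$-norm as $w$, and satisfy $\|w_1\|^2+\|w_2\|^2=2\|w\|^2$. So both belong to $\cK$. By analyticity $w=w_1$, that is, $w$ is symmetric in this hyperplane.

In $\R^N$, translate $w$ so that each hyperplane $\{y_i=0\}$ bisects $\int w^{2p}$, and then dilate it so that the unit sphere does too. On $\Sp^N$, the function $w$ is then even in every coordinate of $y'$. Consequently every hyperplane $\{e\cdot y'=0\}$ is bisecting, and $w$ is invariant under $O(N-3)$ acting on $y'$. Back in $\R^N$, this group contains $O(N-4)$ and the inversion in the unit sphere.
\end{proof}

\section{Pinwheel solutions of the Yamabe system}\label{sec:system}

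Throughout this section $\eps:=|\beta|^{-1/(2p)}$. Note that $\frac1{2p}=\frac{N-2}{2N}$ and $1+\frac1p=\frac{2(N-1)}N$.

\subsection{Two auxiliary problems}

\begin{lemma}\label{lem:layer}
\begin{itemize}
\item[$(i)$] If $q\in H^1(0,\Lambda)$, $q\geq0$ and $P:=\int_0^\Lambda\big((q')^2+q^{2p}\big)$, then
\[
q(0)\leq C\big(P^{\frac1{p+1}}+(P/\Lambda)^{\frac1{2p}}\big),\qquad C=C(p).
\]
\item[$(ii)$] $0<\kappa<\infty$, and $\cE(\zeta)\geq-\kappa$ for every $\zeta\in H^1_{\rm loc}(\R)$ with $\zeta'\in L^2(\R)$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$: Choose $s_0$ with $q(s_0)^{2p}\leq P/\Lambda$. Then
\[
q(0)^{p+1}\leq q(s_0)^{p+1}+(p+1)\int_0^\Lambda q^p|q'|\leq(P/\Lambda)^{\frac{p+1}{2p}}+\tfrac{p+1}2P.
\]

$(ii)$: Given $\zeta\in C_c^\infty(\R)$, apply $(i)$ to $q(s):=\min\{\zeta(s),\zeta(-s)\}^+$ and let $\Lambda\to\infty$. Since $p\leq3$, this yields $\cE(\zeta)\geq\frac13P-CP^{1/(p+1)}$, so $\kappa<\infty$. If $\zeta(0)=1$, then $\cE(\delta\zeta)=-\delta+o(\delta)$ as $\delta\to0^+$, because $p>1$. So $\kappa>0$.

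If $\zeta'\in L^2(\R)$, then $\zeta(s)=o(|s|^{1/2})$ at infinity. Multiply $\zeta$ by a cut-off function with values in $[0,1]$ that equals $1$ on $[-n,2n]$, vanishes outside $[-2n,4n]$ and has derivative $O(1/n)$. The Dirichlet integral changes by $o(1)$, the value at $0$ is unchanged, and the last term of $\cE$ does not increase. Mollifying the product proves the claim.
\end{proof}

The next lemma controls normal derivatives up to the singular part of $\partial\Omega$.

\begin{lemma}\label{lem:barrier}
Let $f\in L^\infty(\Omega)$ be nonnegative and $G$-invariant, and let $\vp\in H^1_0(\Omega)$ solve $L\vp=f$. Then the inner normal derivative $\sigma$ of $\vp$ on the walls satisfies $0\leq\sigma\leq\sqrt2|f|_\infty$, and
\begin{equation}\label{eq:green}
\langle\vp,V\rangle_\Omega=\int_\Omega fV-\int_{\partial\Omega}\sigma V\qquad\text{for every bounded }V\in H.
\end{equation}
\end{lemma}

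\begin{proof}
We have $\vp\geq0$, and $\vp$ is locally $W^{2,q}$ up to the walls for all $q<\infty$. Fix a wall. As $\alpha\leq\pi$, a rotation maps $\Omega$ into $\Pi:=\{\operatorname{Re}(a\overline b)>0\}$ and maps this wall into $\partial\Pi$. Set $a':=(a+b)/\sqrt2$, $b':=(a-b)/\sqrt2$ and $\delta:=|a'|-|b'|$. Then $\Pi=\{\delta>0\}$ and $\delta\leq1$. Since $\delta$ is $1$-homogeneous in $\R^{N+1}$, we have, weakly in $\Pi$,
\[
\Delta_{\Sp^N}\delta=\frac1{|a'|}-\frac1{|b'|}-N\delta\leq0,\qquad|\nabla\delta|^2=2-\delta^2\geq1.
\]
Hence $\Psi:=\delta-\frac12\delta^2$ satisfies $\Psi\geq0$ and $L\Psi\geq1$ in $\Pi$. By comparison, $\vp\leq|f|_\infty\Psi$. On the wall $\Psi=0$ and $|\nabla\Psi|=\sqrt2$, which gives the bound on $\sigma$.

Green's formula gives \eqref{eq:green} for $\eta_nV$. As $V$ is bounded, $\eta_nV\to V$ in $H$. The boundary terms converge because $\sigma$ is bounded and the walls have finite area.
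\end{proof}

For $w\in\cK$, the inner normal derivative is the same function $\sigma(\xi)$ on both walls. It is positive, bounded and $C^1$. Thus
\begin{equation}\label{eq:B}
\cB(w)=2\int_M\sigma^{1+1/p}\,dA\in(0,\infty).
\end{equation}

\subsection{The expansion of the energy}

\begin{proposition}\label{prop:upper}
For every $w\in\cK$,
\[
\limsup_{\beta\to-\infty}\eps^{-1}(c_\beta/\ell-\fc_\Omega)\leq-\kappa\cB(w).
\]
\end{proposition}

\begin{proof}
Fix $\zeta\in C_c^\infty(\R)$ and $\eta\in C_c^\infty(M)$ with $0\leq\eta\leq1$. For $|\theta|\leq\pi$ define
\[
\psi_\eps(\xi,\theta):=\eps\,\eta\,\sigma^{1/p}\,\zeta\Big(\frac{\sigma^{1-1/p}\,h}\eps\big(\tfrac\alpha2-|\theta|\big)\Big),\qquad u_\eps:=w+\psi_\eps.
\]
The support of $\psi_\eps$ lies within $O(\eps)$ of a compact part of the walls. There $w$, $\psi_\eps$ and $\nabla_\xi\psi_\eps$ are $O(\eps)$. By \eqref{eq:coordinates} and \eqref{eq:green},
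\begin{align*}
\|u_\eps\|^2&=\|w\|^2+2\eps\int_M\sigma^{1+1/p}\Big(\eta^2\int_\R(\zeta')^2-2\eta\,\zeta(0)\Big)dA+o(\eps),\\
|u_\eps|_{2p}^{2p}&=\|w\|^2+o(\eps).
\end{align*}
For small $\eps$, the function $u_\eps$ overlaps its translates only near the two walls. Near $\theta=\frac\alpha2$ the only translate involved is $u_\eps(\xi,\theta-\alpha)=u_\eps(\xi,\alpha-\theta)$. So the two sides of the two walls give four equal contributions to $I(u_\eps)$. Since $\eps^{-1}w(\xi,\frac\alpha2-\eps s/h)\to\sigma s$ locally uniformly in $M\times[0,\infty)$, we get
\[
|\beta|I(u_\eps)=4\eps\int_M\sigma^{1+1/p}\int_0^\infty|s+\eta\zeta(s)|^p|\eta\zeta(-s)|^p\,ds\,dA+o(\eps).
\]
In particular, $\|u_\eps\|^2$ and $D_\beta(u_\eps)$ both equal $N\fc_\Omega+O(\eps)$. Expanding \eqref{eq:ray}, we obtain
\[
\frac{c_\beta}\ell\leq J_\beta(u_\eps)+O(\eps^2)=\fc_\Omega+2\eps\int_M\sigma^{1+1/p}\,\cE\big(\eta(\xi)\zeta\big)\,dA+o(\eps).
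\]
After taking the upper limit, let $\eta\to1$, using dominated convergence, and minimize over $\zeta$.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $u_k$ be nonnegative least energy pinwheel solutions for $\beta_k\to-\infty$, and assume that $u_k\to w\in\cK$ in $H$. Then, with $\eps_k:=|\beta_k|^{-1/(2p)}$,
\[
\liminf_{k\to\infty}\eps_k^{-1}(c_{\beta_k}/\ell-\fc_\Omega)\geq-\kappa\cB(w).
\]
\end{proposition}

\begin{proof}
We may assume that $|\beta_k|\geq1$.

\emph{Step 1: reduction to two functions on $\Omega$.}
Let $v_1\geq\dots\geq v_\ell$ be the functions $u_k\circ\vr^j$, $0\leq j<\ell$, arranged pointwise in decreasing order. They are $\alpha$-periodic. They arise by repeatedly replacing a pair of functions by its maximum and minimum, so $v_i\in H$ and $\sum_i\|v_i\|^2=\ell\|u_k\|^2$. As $v_j^{2p}\leq v_1^pv_j^p$,
\begin{equation}\label{eq:sorted}
\ell D_{\beta_k}(u_k)\leq\sum_j\int v_j^{2p}-2|\beta_k|\sum_{j\geq2}\int v_1^pv_j^p\leq\int v_1^{2p}-(2|\beta_k|-1)\int v_1^pv_2^p.
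\end{equation}
For a.e. $\xi$ we have $v_1(\xi,\theta)=v_2(\xi,\theta)$ for some $\theta$. Otherwise the $\ell$ open sets on which one component exceeds all the others would cover the circle, although they are disjoint translates of each other. Hence $\min_\theta v_1\leq\max_\theta v_2$.

We rearrange with $T=\alpha$. Since $v_1\to\widetilde w=\widetilde w^*$ in $L^{2p}$ as $k\to\infty$, also $v_1^*\to\widetilde w$ in $L^{2p}$. So there are $t_k\to1$ such that
\[
V_k:=t_kv_1^*,\qquad Z_k:=t_kv_2^*\circ R_{\alpha/2}
\]
satisfy $\int_\Omega V_k^{2p}=|w|_{2p}^{2p}=\|w\|^2$. These functions are even and $\alpha$-periodic in $\theta$, uniformly bounded and oppositely ordered on each circle, and $V_k\leq Z_k$ on the walls. From $c_{\beta_k}/\ell\geq J_{\beta_k}(t_ku_k)$, \eqref{eq:sorted} and Lemma \ref{lem:rearrangement}$(i)$ we deduce
\begin{equation}\label{eq:step1}
\frac{c_{\beta_k}}\ell\geq\frac12\|V_k\|_\Omega^2+\frac12\|Z_k\|_\Omega^2-\frac1{2p}\|w\|^2+\frac{|\beta_k|-\frac12}p\int_\Omega V_k^pZ_k^p.
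\end{equation}

\emph{Step 2: comparison with a linear problem.}
Let $\vp_k\in H^1_0(\Omega)$ solve $L\vp_k=V_k^{2p-1}$. It is nonnegative and even in $\theta$. By Lemma \ref{lem:barrier}, its inner normal derivative $\sigma_k$ is bounded uniformly in $k$. Since $V_k\to w$ in $L^q(\Omega)$ for all $q<\infty$, elliptic estimates give $\vp_k\to w$ in $C^1$ on compact subsets of $\overline\Omega\smallsetminus Y$. By Hölder's inequality and the minimality of $w$,
\[
\|\vp_k\|^2=\int_\Omega V_k^{2p-1}\vp_k\leq|w|_{2p}^{2p-1}|\vp_k|_{2p}\leq\frac{|w|_{2p}^{2p}}{\|w\|}\|\vp_k\|=\|w\|\,\|\vp_k\|.
\]
Thus $\|\vp_k\|\leq\|w\|$, and \eqref{eq:green} gives
\[
\frac12\|V_k\|_\Omega^2=\frac12\|V_k-\vp_k\|_\Omega^2+\langle\vp_k,V_k\rangle_\Omega-\frac12\|\vp_k\|^2\geq\frac12\|V_k-\vp_k\|_\Omega^2+\frac12\|w\|^2-\int_{\partial\Omega}\sigma_kV_k.
\]
Inserting this in \eqref{eq:step1}, we find
\begin{equation}\label{eq:step2}
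\frac{c_{\beta_k}}\ell-\fc_\Omega\geq\frac12\|V_k-\vp_k\|_\Omega^2+\frac12\|Z_k\|_\Omega^2+\frac{|\beta_k|-\frac12}p\int_\Omega V_k^pZ_k^p-\int_{\partial\Omega}\sigma_kV_k.
\end{equation}

\emph{Step 3: slicing.}
For fixed $\xi$, substitute $\theta=\frac\alpha2-\eps_ks/h$, where $0\leq s\leq\Lambda_k:=\alpha h/(2\eps_k)$. Define the following functions of $s$:
\[
g_k:=\eps_k^{-1}\vp_k,\qquad\psi_k:=\eps_k^{-1}(V_k-\vp_k),\qquad\chi_k:=\min\{\eps_k^{-1}Z_k,\ \psi_k(0)\}.
\]
Since $V_k\leq Z_k$ on the wall, $\chi_k(0)=\psi_k(0)\geq0$. Put $\lambda_k:=1-\frac1{2|\beta_k|}$ and
\[
P_k(\xi):=\int_0^{\Lambda_k}\Big(\frac12(\psi_k')^2+\frac12(\chi_k')^2+\frac{\lambda_k}p(g_k+\psi_k)^p\chi_k^p\Big)ds,\qquad F_k(\xi):=P_k(\xi)-\sigma_k\psi_k(0).
\]
Keeping only the $\theta$-derivatives in the norms in \eqref{eq:step2}, and using evenness, we get
\begin{equation}\label{eq:step3}
\eps_k^{-1}(c_{\beta_k}/\ell-\fc_\Omega)\geq2\int_MF_k\,dA.
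\end{equation}
Apply Lemma \ref{lem:layer}$(i)$ to $q:=\min\{\psi_k,\chi_k\}^+$. As $g_k\geq0$, it gives
\begin{equation}\label{eq:trace}
\psi_k(0)\leq C\big(P_k^{\frac1{p+1}}+(P_k/\Lambda_k)^{\frac1{2p}}\big).
\end{equation}
Since $\sigma_k\leq C$ and $\Lambda_k\geq\alpha h/2$, Young's inequality yields
\begin{equation}\label{eq:minorant}
F_k\geq\tfrac12P_k-C\big(1+h^{-\frac1{2p-1}}\big),
\end{equation}
with $C$ independent of $k$ and $\xi$. As $2p-1>1$, \eqref{eq:integrable} shows that the $F_k$ have a common integrable lower bound.

\emph{Step 4: the limit on a slice.}
Fix $\xi$ outside a null set, with $\liminf F_k(\xi)<\infty$, and pass to a subsequence realizing this lower limit. By \eqref{eq:minorant} and \eqref{eq:trace}, $P_k(\xi)$ and $\psi_k(0)$ are bounded. Also $\Lambda_k\to\infty$. Along a further subsequence, $\psi_k\to\psi$ and $\chi_k\to\chi$ locally uniformly and weakly in $H^1_{\rm loc}[0,\infty)$, where $\psi',\chi'\in L^2(0,\infty)$ and $\psi(0)=\chi(0)$. By Step 2, $\sigma_k\to\sigma>0$ and $g_k(s)\to\sigma s$ locally uniformly. Define $\zeta\in H^1_{\rm loc}(\R)$ by
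\[
\psi(s)=\sigma^{1/p}\zeta(\sigma^{1-1/p}s),\qquad\chi(s)=\sigma^{1/p}\zeta(-\sigma^{1-1/p}s),\qquad s\geq0.
\]
Lower semicontinuity, a change of variable and Lemma \ref{lem:layer}$(ii)$ give
\[
\liminf_{k\to\infty}F_k(\xi)\geq\sigma^{1+1/p}\cE(\zeta)\geq-\kappa\sigma^{1+1/p}.
\]
The claim follows from \eqref{eq:step3}, Fatou's lemma and \eqref{eq:B}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Existence is contained in Proposition \ref{prop:compact}. Let $\beta_k\to-\infty$. By Propositions \ref{prop:compact} and \ref{prop:minimizers}, a subsequence of the solutions converges, up to the stated transformations, to some $w\in\cK$. Propositions \ref{prop:lower} and \ref{prop:upper} give
\[
-\kappa\cB(w)\leq\liminf_{k\to\infty}\frac{c_{\beta_k}/\ell-\fc_\Omega}{\eps_k}\leq\limsup_{k\to\infty}\frac{c_{\beta_k}/\ell-\fc_\Omega}{\eps_k}\leq-\kappa\cB_*.
\]
Hence $\cB_*=\cB(w)\in(0,\infty)$. This proves $(ii)$ and, since the sequence was arbitrary, the expansion of $c_\beta$.

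Now set $m_\beta:=c_\beta/\ell$ and $X_\beta:=|\beta|I(u_{1,\beta})=|u_{1,\beta}|_{2p}^{2p}-\|u_{1,\beta}\|^2$. By $(ii)$, $X_\beta\to0$. For fixed $\lambda>0$ we have $D_{\lambda\beta}(u_{1,\beta})=Nm_\beta-(\lambda-1)X_\beta$, which is positive for large $|\beta|$. So \eqref{eq:ray} gives
\[
m_{\lambda\beta}\leq m_\beta\Big(1-\frac{(\lambda-1)X_\beta}{Nm_\beta}\Big)^{-\frac{N-2}2}=m_\beta+(\lambda-1)\Big(\frac1{2p}+o(1)\Big)X_\beta.
\]
By the expansion just proved,
\[
\kappa\cB_*\big(1-\lambda^{-\frac1{2p}}\big)+o(1)\leq(\lambda-1)\Big(\frac1{2p}+o(1)\Big)\frac{X_\beta}\eps.
\]
Let $\beta\to-\infty$, and then let $\lambda\to1$ from either side. We obtain $X_\beta/\eps\to\kappa\cB_*$. The interaction in $(i)$ equals $\ell X_\beta$, so the proof is complete.
\end{proof}

\subsection{The system with two components}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Rearrange $u:=u_1$ with $T=2\pi$, and set $U_1:=u^*$ and $U_2:=u^*\circ R_\pi$. These functions are oppositely ordered on each circle, so $D_\beta(U_1)\geq D_\beta(u)$. Also $\|U_1\|\leq\|u\|$. By \eqref{eq:ray} both inequalities are equalities. Thus $(U_1,U_2)$ is a least energy pinwheel solution, and in particular it is of class $C^2$.

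If $U_1\equiv U_2$, then $U_1(\xi,0)=U_1(\xi,\pi)$, so neither $U_1$ nor $u$ depends on $\theta$. Then $u_1\equiv u_2$, and $\|u\|^2=(1+\beta)|u|_{2p}^{2p}$ forces $\beta>-1$.

Otherwise, $U_1-U_2$ is nonnegative and nontrivial in $\Omega_1$, where it satisfies
\[
L(U_1-U_2)=U_1^{2p-1}-U_2^{2p-1}+|\beta|(U_1U_2)^{p-1}(U_1-U_2)\geq0.
\]
Hence $U_1>U_2$ in $\Omega_1$. By symmetry $U_2>U_1$ in $\Omega_2$, and by continuity $U_1=U_2$ elsewhere.

The slices of $O:=\{U_1>0,\ 0<\theta<\pi\}$ are intervals $(0,d(\xi))$ with $d(\xi)\geq\frac\pi2$, so $O$ is connected. In $O$ we may differentiate the equation for $U_1$. The function $q:=-\partial_\theta U_1\geq0$ satisfies
\[
Lq+cq=p|\beta|(U_1U_2)^{p-1}\partial_\theta U_2\geq0\qquad\text{in }O,
\]
where $c$ is continuous in $O$. It is nontrivial, because $U_1(\xi,0)>U_1(\xi,\pi)$. So $q>0$ in $O$, and Lemma \ref{lem:rearrangement}$(ii)$ gives $u=U_1\circ R_t$ for some $t$.
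\end{proof}

\section{Nodal domains of the equivariant solutions}\label{sec:nodal}

\begin{proof}[Proof of Theorem \ref{thm:nodal}]
$(i)$: Let $\mathcal M$ be the Nehari manifold of all $v\in H\smallsetminus\{0\}$ with $v\circ\vr=-v$ and $\|v\|^2=|v|_{2p}^{2p}$. If $v\in\mathcal M$, then $|v|$ is $\alpha$-periodic, and it has a zero on almost every circle by the intermediate value theorem. Proposition \ref{prop:sobolev} gives $\frac1N\|v\|^2\geq\ell\fc_\Omega$.

As $\ell$ is even, each $\widehat w\circ R_t$ belongs to $\mathcal M$ and attains this bound. It is therefore a critical point of the energy in the space of functions satisfying \eqref{eq:equivariant}. This is the fixed point space of the compact group generated by $G$ and $v\mapsto-v\circ\vr$. By symmetric criticality, $\widehat w\circ R_t$ solves the Yamabe equation, and it has least energy in this class.

Conversely, a least energy solution $v$ satisfying \eqref{eq:equivariant} attains the same bound. So, after a rotation, $|v|=\widetilde w$ with $w\in\cK$. The continuous function $v$ has constant sign in each connected set $\Omega_j$, and the signs alternate. Hence $v=\widehat w$ or $v=-\widehat w=\widehat w\circ\vr$.

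The nodal domains of $\widehat w$ are $\Omega_1,\dots,\Omega_\ell$, which form an optimal partition by Theorem \ref{thm:shape}. Conformal transformations of $\Sp^N$ preserve the number of nodal domains, and this proves the last assertion.

$(ii)$: If $\ell$ is odd, $\widehat w$ is positive in the adjacent sectors $\Omega_1$ and $\Omega_\ell$ and vanishes on the wall between them. By the strong maximum principle it cannot be a solution. Finally, $\vr^\ell=R_{2\pi}$ acts trivially on $G$-invariant functions, so \eqref{eq:equivariant} implies $v=v\circ\vr^\ell=-v$.
\end{proof}

\end{document}
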